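\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bfK}{\mathbf K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\nn}{\mathrm n}
\newcommand{\eps}{\varepsilon}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A non-Hermitian Jacobi ensemble]{A non-Hermitian Jacobi ensemble: from planar Jacobi polynomials to an elliptic Wachter law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Jacobi polynomials with arbitrary parameters $a,b>-1$ are orthogonal for explicit positive weights on the complex plane, and on every ellipse whose foci are the ends of their interval. We then consider the regression matrix $X=(A+B)^+A$, where $A$ and $B$ are independent products of two rectangular Ginibre matrices. Its complex eigenvalues form a determinantal point process with a kernel of Jacobi polynomials. This answers two questions of Akemann, Nagao, Parra and Vernizzi. By means of the Schwarz function we find the limiting spectral distribution, which is carried by an ellipse with foci at the edges of the Wachter law. We also obtain the Ginibre kernel in the bulk and the boundary Ginibre kernel at every point of the edge.
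\end{abstract}

\maketitle

\section{Introduction and Discussion of Main Results}

This article concerns a non-normal random matrix built from four Ginibre matrices, and the orthogonal polynomials that solve it. Our aim is to supply the missing third member of a classical family.

Two of the three classical unitary ensembles have non-Hermitian deformations that are solved by the same polynomials as on the real line. The Hermite polynomials are orthogonal in the plane \cite{EM} and give the kernel of the elliptic Ginibre ensemble \cite{FKS}. The Laguerre polynomials are orthogonal in the plane \cite{Ak,Karp,Os} and give the kernel of the non-Hermitian Wishart ensemble \cite{Os}. The limiting spectrum of the latter was determined by Akemann, Byun and Kang \cite{ABK}. See \cite{BF} for a survey.

The Jacobi case was taken up by Akemann, Nagao, Parra and Vernizzi \cite{ANPV}, see also \cite{NAKP}. They asked which further classical polynomials are orthogonal over a two-dimensional region, and found weights on ellipses for the families $P_j^{(a,a)}$ and $P_j^{(a,\pm1/2)}$ with $a>-1/2$. They also pointed out that no random matrix model, other than a trivial normal matrix representation, was known to produce a determinantal process with a Gegenbauer or Jacobi kernel \cite[Section 1]{ANPV}. To our knowledge, both the case of general $(a,b)$ and the existence of such a model have remained open. (For the discrete parameters attached to compact symmetric spaces, the existence of a planar orthogonality measure is implicit in Lassalle's work \cite{La}.)

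Let $dA(z)=d^2z/\pi$. For $a,b>-1$, let $\phi_j$ be the orthonormal polynomials of $x^a(1-x)^b\,dx$ on $[0,1]$, so that $\phi_j(z)$ is a multiple of $P_j^{(a,b)}(1-2z)$. We write $K_c$ for the modified Bessel function of the second kind. For $\rho>1$, put
\[
E_\rho:=\{z: |z|+|1-z|<\rho\},\qquad \Theta(z):=(\rho-|1-z|)^2-|z|^2 .
\]
Our first result covers the whole range of parameters.

\begin{thm}\label{T1}
Let $a,b>-1$ and $j,k\ge0$.

\textup{(i)} For every $t>0$,
\begin{equation}\label{plane}
\int_\C \phi_j(z)\overline{\phi_k(z)}\,|z|^a|1-z|^bK_a(t|z|)K_b(t|1-z|)\,dA(z)=\frac{K_{2j+a+b+1}(t)}{t}\,\delta_{jk}.
\end{equation}

\textup{(ii)} Choose $\nu\in\{a,-a\}$ with $\nu>-\frac12$ and $\nu+|b|\ge0$; the choice $\nu=|a|$ is always allowed. For every $\rho>1$, the weight
\[
W_\rho(z):=|z|^{a-\nu}|1-z|^{b-\frac12}\,\Theta(z)^{\nu-\frac12}\,{}_2F_1\Big(\tfrac12+b,\tfrac12-b;\nu+\tfrac12;-\frac{\Theta(z)}{4\rho|1-z|}\Big)
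\]
is positive almost everywhere and integrable on $E_\rho$, and $\int_{E_\rho}\phi_j\overline{\phi_k}\,W_\rho\,dA=0$ for $j\ne k$. If $\nu=a$, then
\begin{equation}\label{norm}
\int_{E_\rho}|\phi_j|^2W_\rho\,dA=\frac{\Gamma(a+\frac12)\,\rho^{b+\frac12}(\rho^2-1)^a}{\sqrt\pi\,\Gamma(a+1)}\,{}_2F_1(-j,j+a+b+1;a+1;1-\rho^2).
\end{equation}
\end{thm}

For $\nu=a=b$, the weight $W_\rho$ is a constant times the power $a-\frac12$ of the quadratic polynomial defining $E_\rho$. This is the Gegenbauer weight of \cite{ANPV}. For $b=\pm\frac12$ the hypergeometric factor equals $1$, and one obtains the quadratic transforms of that weight. In general, $W_\rho$ is a complex counterpart of the kernels in the real product formulas of Gasper \cite{Ga} and of Flensted-Jensen and Koornwinder \cite{FK}.

We now define the matrix model. Let $N\ge1$ and $a,b,L\ge0$ be integers. Take four independent matrices with independent standard complex Gaussian entries, of sizes
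\begin{align*}
Y_1&:(N+L)\times(N+a), & Z_1&:(N+a)\times N,\\
Y_2&:(N+L)\times(N+b), & Z_2&:(N+b)\times N.
\end{align*}
With $G^+=(G^*G)^{-1}G^*$ denoting the pseudo-inverse, set
\begin{equation}\label{model}
X:=(A+B)^+A,\qquad A:=Y_1Z_1,\quad B:=Y_2Z_2 .
\end{equation}
Thus the $N\times N$ matrix $X$ is the least squares solution of $(A+B)X=A$. As $L\to\infty$, it tends to $(Z_1^*Z_1+Z_2^*Z_2)^{-1}Z_1^*Z_1$, whose eigenvalues form the Jacobi unitary ensemble. So $L$ controls the degree of non-Hermiticity. Put $M:=N+L-1$ and
\begin{equation}\label{w}
w(z):=(M+1)\int_0^1\frac{t^{a-1}(1-t)^{b-1}}{\cE(z,t)^{M+2}}\,dt,\qquad \cE(z,t):=\frac{|z|^2}{t}+\frac{|1-z|^2}{1-t}.
\end{equation}

\begin{thm}\label{T2}
The joint density of the eigenvalues of $X$ is proportional to $\prod_{i<j}|z_i-z_j|^2\prod_j w(z_j)$. They form a determinantal point process whose kernel with respect to $dA$ is
\begin{equation}\label{kernel}
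\bfK_N(z,z')=\sqrt{w(z)w(z')}\sum_{j=0}^{N-1}\frac{\phi_j(z)\overline{\phi_j(z')}}{h_j},\qquad h_j=\frac{(M-j)!}{M!}\,(M+a+b+2)_j .
\end{equation}
\end{thm}

Here $(x)_j$ is the rising factorial. For $a=b$, the kernel consists of Gegenbauer polynomials. The weight $w$ is a mixture over $t$ of the weights in \eqref{plane}.

Next we let $N\to\infty$ with
\begin{equation}\label{regime}
a/N\to\alpha\in[0,\infty),\qquad b/N\to\beta\in[0,\infty),\qquad L/N\to\ell\in(0,\infty).
\end{equation}
We use the notation
\[
\gamma:=2+\alpha+\beta,\qquad \tau:=\sqrt{\frac{\ell}{\ell+\gamma}},\qquad x_\pm:=\frac{\big(\sqrt{(1+\alpha)(\gamma-1)}\pm\sqrt{1+\beta}\big)^2}{\gamma^2}.
\]
In the Hermitian case the limiting density is the Wachter law \cite{Wa},
\begin{equation}\label{wachter}
\frac{\gamma\sqrt{(x_+-x)(x-x_-)}}{2\pi x(1-x)},\qquad x_-<x<x_+ .
\end{equation}
For $z\in\C$, let $\lambda=\lambda(z)$ be the unique positive solution of
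\begin{equation}\label{lambda}
\sqrt{\alpha^2+4\lambda|z|^2}+\sqrt{\beta^2+4\lambda|1-z|^2}=2\ell+\gamma,
\end{equation}
and define
\begin{equation}\label{density}
\delta(z):=\frac{\lambda}{|1-z|^2\sqrt{\alpha^2+4\lambda|z|^2}+|z|^2\sqrt{\beta^2+4\lambda|1-z|^2}} .
\end{equation}

\begin{thm}\label{T3}
Under \eqref{regime}, the empirical measure $\mu_N$ of the eigenvalues of $X$ converges weakly, almost surely, to $d\mu=\delta\cdot\mathbf 1_S\,dA$. Here $S$ is the filled ellipse with foci $x_\pm$ and semi-axes $\frac14(x_+-x_-)(\tau^{-1}\pm\tau)$.
\end{thm}

Outside $S$, the Cauchy transform of $\mu$ turns out to be that of \eqref{wachter}, whatever the value of $\ell$. In particular, $\mu$ tends to the Wachter law as $\tau\uparrow1$.

Our route to Theorem~\ref{T3} is the one found in \cite{ABK} for the Laguerre case. One solves the Euler--Lagrange equation for $\bar z$ to obtain the Schwarz function of the droplet, deduces that the exterior conformal map is of Joukowsky type, and excludes critical points of the effective potential. Few potentials allow $\bar z$ to be isolated. Ours does (Lemma~\ref{Lsep}), and the resulting identity also governs the local statistics.

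Call $0$ \emph{singular} if $\alpha=0$, and $1$ singular if $\beta=0$. All other points are \emph{regular}. A singular point is a focus of $S$, and $\delta$ is infinite there. In particular, all points of $\partial S$ are regular.

\begin{thm}\label{T4}
Suppose that $a-\alpha N$, $b-\beta N$ and $L-\ell N$ are bounded. Let $z_0\in S$ be regular. Let $\nn$ be the outer unit normal if $z_0\in\partial S$, and $\nn=1$ otherwise, and put $z(\zeta):=z_0+\nn\zeta/\sqrt{N\delta(z_0)}$. There are continuous unimodular functions $u_N$ such that
\[
\frac{u_N(\zeta)\overline{u_N(\eta)}}{N\delta(z_0)}\,\bfK_N(z(\zeta),z(\eta))\to e^{\zeta\bar\eta-\frac{|\zeta|^2+|\eta|^2}2}\times
\begin{cases}1,& z_0\notin\partial S,\\[2pt] \frac12\erfc\big(\frac{\zeta+\bar\eta}{\sqrt2}\big),& z_0\in\partial S,\end{cases}
\]
locally uniformly on $\C^2$.
\end{thm}

The factors $u_N$ cancel in determinants. Hence all correlation functions converge to those of the bulk or boundary Ginibre point field.

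\begin{rem}
Our model has the weight $w$, which is supported on all of $\C$. A narrower request is made in a remark in \cite[Section 3]{ANPV}, namely for a deformation of the truncated unitary ensemble having exactly the compactly supported Gegenbauer weight. We do not construct such a deformation.
\end{rem}

\section{Preliminaries}

For $c>-1$, let
\begin{equation}\label{omega}
\omega_c(\xi):=2|\xi|^cK_c(2|\xi|)=\int_0^\infty u^{c-1}e^{-u-|\xi|^2/u}\,du ,
\end{equation}
the weight of Barut and Girardello \cite{BG}. The monomials $\xi^j$ are orthogonal for $\omega_c\,dA$, with squared norms $j!\,\Gamma(j+c+1)$. The standard formulas for special functions used below can be found in \cite[Chapters 10, 15 and 18]{NIST}. Recall that
\begin{equation}\label{ode}
\mathcal J\phi_j=-j(j+a+b+1)\phi_j,\qquad \mathcal J:=z(1-z)\partial_z^2+\big(a+1-(a+b+2)z\big)\partial_z .
\end{equation}

On $\C^2$ we use the coordinates $(\xi,\eta)=(sz,s(1-z))$, in which $dA(\xi)\,dA(\eta)=|s|^2dA(s)\,dA(z)$. The algebra behind the next lemma is the classical Clebsch--Gordan decomposition for $\mathfrak{su}(1,1)$, cf.\ \cite{KV}.

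\begin{lem}\label{Lkey}
For $a,b>-1$ and integers $0\le j,k\le M$,
\begin{multline}\label{key}
\iint \phi_j(z)\overline{\phi_k(z)}\,|s|^{2M+2}\omega_a(sz)\,\omega_b(s(1-z))\,dA(s)\,dA(z)\\
=(M-j)!\,\Gamma(M+j+a+b+2)\,\delta_{jk},
\end{multline}
and the integral converges absolutely.
\end{lem}

\begin{proof}
The functions $s^M\phi_j(z)$ and $s^M\phi_k(z)$ are polynomials in $(\xi,\eta)$. The left-hand side is their inner product for the weight $\omega_a(\xi)\omega_b(\eta)$.

Let $D_c=x\partial_x^2+(c+1)\partial_x$, so that $D_cx^n=n(n+c)x^{n-1}$. Then $e^{-D_c}x^n$ is the monic Laguerre polynomial $\widehat L_n^c(x)$, whose squared norm for $x^ce^{-x}dx$ on $\R_+$ is $n!\,\Gamma(n+c+1)$. Let $D$ be the sum of $D_a$ acting on $\xi$ and $D_b$ acting on $\eta$. Comparing norms, we see that $e^{-D}$ carries our inner product on polynomials to that of the measure
\[
\xi^a\eta^be^{-\xi-\eta}\,d\xi\,d\eta=s^{a+b+1}e^{-s}\,ds\cdot z^a(1-z)^b\,dz\qquad\text{on }\R_+^2 .
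\]
The chain rule gives $D=s\partial_s^2+(a+b+2)\partial_s+s^{-1}\mathcal J$. With $c=2j+a+b+1$, it follows from \eqref{ode} that $D(s^{j+n}\phi_j)=n(n+c)s^{j+n-1}\phi_j$. Therefore
\[
e^{-D}(s^M\phi_j)=s^j\,\widehat L^c_{M-j}(s)\,\phi_j(z).
\]
Integration over $z\in[0,1]$ and then over $s>0$ gives \eqref{key}.
\end{proof}

Insert \eqref{omega} for $\omega_a$ and $\omega_b$, with integration variables $rt$ and $r(1-t)$. Integrating over $s$ and then $r$, we find
\begin{equation}\label{mix}
\int|s|^{2M+2}\omega_a(sz)\,\omega_b(s(1-z))\,dA(s)=M!\,\Gamma(M+a+b+2)\,w(z).
\end{equation}
Let $\mathcal H\subset L^2(w\,dA)$ be the space of polynomials of degree at most $M$. It has two orthogonal bases, indexed by $0\le j\le M$:
\begin{align}
&\phi_j, && \|\phi_j\|^2=h_j,\label{basis1}\\
&e_j(z):=z^j(1-z)^{M-j}, && \|e_j\|^2=\binom Mj^{-1}\mathrm B(j+a+1,M-j+b+1).\label{basis2}
\end{align}
The first comes from Lemma~\ref{Lkey}, and the second from $s^Me_j=\xi^j\eta^{M-j}$.

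\section{Planar orthogonality and determinantal structure}

\subsection{Weights on the plane and on ellipses}
The passage from the plane to an ellipse rests on a product formula of Sonine--Macdonald type. We include its proof.

\begin{lem}\label{Lprod}
Let $x,y,t>0$, $b\in\R$ and $\nu>-\frac12$. With $\Theta=(\rho-y)^2-x^2$ and $Y=\Theta/(4\rho y)$,
\begin{multline*}
x^\nu K_\nu(tx)K_b(ty)\\=\frac{\sqrt\pi\,(t/2)^\nu}{\Gamma(\nu+\frac12)}\int_{x+y}^\infty\sqrt{\frac\rho y}\,K_b(t\rho)\,\Theta^{\nu-\frac12}\,{}_2F_1\big(\tfrac12+b,\tfrac12-b;\nu+\tfrac12;-Y\big)\,d\rho .
\end{multline*}
\end{lem}

\begin{proof}
Both sides are analytic in $\re\nu>-\frac12$, so we may assume $\nu>0$. For every $\psi\in\R$, integration in $v$ and then in $u$ gives
\[
\int_0^\infty\!\!\int_0^\infty(uv-x^2)_+^{\nu-1}e^{-\frac t2(ue^\psi+ve^{-\psi})}\,du\,dv=2\Gamma(\nu)\Big(\frac{2x}t\Big)^\nu K_\nu(tx).
\]
Multiply by $\frac12e^{-ty\cosh\psi-b\psi}$, whose integral over $\R$ is $K_b(ty)$, and integrate in $\psi$. On the left, substitute $u+y=\rho e^\theta$ and $v+y=\rho e^{-\theta}$. Then $du\,dv=2\rho\,d\rho\,d\theta$ and $uv-x^2=\Theta-4\rho y\sinh^2\frac\theta2$, while the $\psi$-integral equals $e^{b\theta}K_b(t\rho)$. Thus
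\[
\Gamma(\nu)\Big(\frac{2x}t\Big)^\nu K_\nu(tx)K_b(ty)=\int_{x+y}^\infty\!\rho K_b(t\rho)\int_\R\big(\Theta-4\rho y\sinh^2\tfrac\theta2\big)_+^{\nu-1}\cosh(b\theta)\,d\theta\,d\rho .
\]
We have $\cosh(b\theta)=\cosh\frac\theta2\cdot{}_2F_1(\frac12+b,\frac12-b;\frac12;-\sinh^2\frac\theta2)$. With $\sinh^2\frac\theta2=Yr$, the inner integral becomes
\[
\frac{\Theta^{\nu-\frac12}}{\sqrt{\rho y}}\int_0^1r^{-\frac12}(1-r)^{\nu-1}\,{}_2F_1\big(\tfrac12+b,\tfrac12-b;\tfrac12;-Yr\big)\,dr .
\]
The last integral equals $\mathrm B(\frac12,\nu)\,{}_2F_1(\frac12+b,\frac12-b;\nu+\frac12;-Y)$, by termwise integration and analytic continuation in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) For $s>0$, define the continuous function
\[
n(s):=\int\phi_j(z)\overline{\phi_k(z)}\,\omega_a(sz)\,\omega_b(s(1-z))\,dA(z)-\delta_{jk}\,s^{-2j-2}\omega_{2j+a+b+1}(s).
\]
It decays exponentially as $s\to\infty$, because $e^xK_c(x)$ is decreasing and $|z|+|1-z|\ge1$. By Lemma~\ref{Lkey}, $\int_0^\infty s^{2M+3}n(s)\,ds=0$ for every integer $M\ge M_0:=\max(j,k)$, with absolute convergence. The cosine transform of $s^{2M_0+3}n(s)$ is therefore analytic in a strip, and its Taylor series at the origin vanishes. Hence $n\equiv0$, which is \eqref{plane} with $t=2s$.

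(ii) By Pfaff's transformation, the hypergeometric factor in $W_\rho$ equals
\[
(1+Y)^{-\frac12-|b|}\,{}_2F_1\Big(\tfrac12+|b|,\nu+|b|;\nu+\tfrac12;\frac Y{1+Y}\Big)>0,\qquad Y=\frac{\Theta}{4\rho|1-z|}.
\]
It is $O(Y^{|b|-1/2}\log Y)$ as $Y\to\infty$. Thus $W_\rho$ is
\[
O(|z|^{a-\nu}),\qquad O\Big(|1-z|^{b-|b|}\log\frac1{|1-z|}\Big),\qquad O\big((\rho-|z|-|1-z|)^{\nu-\frac12}\big)
\]
near $0$, $1$ and $\partial E_\rho$ respectively. Extend $W_\rho$ by zero. These estimates bound it in $L^{1+\eps}(dA)$ for some $\eps>0$, locally uniformly in $\rho>1$. By uniform integrability, $H_{jk}(\rho):=\int\phi_j\overline{\phi_k}\,W_\rho\,dA$ is continuous in $\rho$.

Since $K_a=K_\nu$, Lemma~\ref{Lprod} with $x=|z|$ and $y=|1-z|$ reads
\[
|z|^a|1-z|^bK_a(t|z|)K_b(t|1-z|)=\frac{\sqrt\pi\,(t/2)^\nu}{\Gamma(\nu+\frac12)}\int_1^\infty\sqrt\rho\,K_b(t\rho)\,W_\rho(z)\,d\rho .
\]
For large real $s$, multiply by $t^{2s+b-\nu-1}\phi_j\overline{\phi_k}$ and integrate in $z$ and $t$, using \eqref{plane} and
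\[
\int_0^\infty t^{m-1}K_c(t)\,dt=2^{m-2}\,\Gamma\Big(\frac{m+c}2\Big)\Gamma\Big(\frac{m-c}2\Big),\qquad m>|c|.
\]
For $j=k$ the integrand is non-negative and the result is finite, which justifies Fubini's theorem for all $j,k$. For $j\ne k$ we obtain $\int_1^\infty\rho^{\frac12-b-2s}H_{jk}\,d\rho=0$ for all large $s$, so $H_{jk}\equiv0$. For $j=k$ and $\nu=a$ we obtain
\[
\int_1^\infty\rho^{\frac12-b-2s}H_{jj}(\rho)\,d\rho=\frac{\Gamma(a+\frac12)}{2\sqrt\pi}\,\frac{(s+b)_j\,\Gamma(s-a-j-1)}{\Gamma(s)} .
\]
Termwise integration shows that the same transform of the right-hand side of \eqref{norm} is
\[
\frac{\Gamma(a+\frac12)}{2\sqrt\pi}\,\frac{\Gamma(s-a-1)}{\Gamma(s)}\,{}_2F_1(-j,j+a+b+1;a+2-s;1).
\]
The two expressions agree by the Chu--Vandermonde identity, and \eqref{norm} follows.
\end{proof}

\subsection{The joint eigenvalue density}
We use a generalised Schur decomposition, as in the work of Adhikari, Reddy, Reddy and Saha \cite{ARRS} on products of Ginibre matrices and their inverses.

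\begin{proof}[Proof of Theorem~\ref{T2}]
\textit{Step 1.} We first make $A$ and $B$ square. Write $Y=(Y_1\ Y_2)$ and $Z=\binom{Z_1}{Z_2}$, and let $\Pi$ be the projection onto the first $N+a$ coordinates. Then $X=(YZ)^+Y\Pi Z$. In the polar decomposition $Z=VP$, the isometry $V$ is independent of $P=(Z^*Z)^{1/2}$. Complete $V$ to a unitary matrix $(V\ V')$. The matrices $G=YV$ and $G'=YV'$ are standard Gaussian, and $G,G',Z$ are independent. We have
\[
PXP^{-1}=V^*\Pi V+(G^*G)^{-1/2}\,\widetilde G\,V'^*\Pi V,\qquad \widetilde G:=(G^*G)^{-1/2}G^*G' .
\]
Here $\widetilde G$ is a standard Gaussian $N\times(N+a+b)$ matrix, independent of $(G,Z)$. So the law of the spectrum depends on $L$ only through the Wishart matrix $\Sigma=G^*G$, whose density is proportional to $(\det\Sigma)^Le^{-\tr\Sigma}$. In the model with $L=0$ we have $|\det(A+B)|^2=\det\Sigma\cdot\det P^2$, and $P$ is independent of $(V,\Sigma,\widetilde G)$. The required law is therefore that of the spectrum of $(A+B)^{-1}A$ in the square model, reweighted by $|\det(A+B)|^{2L}$.

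In the square model, $A$ has the law of a Ginibre matrix times $(Z_1^*Z_1)^{1/2}$, and similarly for $B$. We may thus take $A=G_1G_2$ and $B=G_3G_4$, where the $N\times N$ matrices $G_m$ have joint density proportional to
\[
|\det(A+B)|^{2L}\,|\det G_2|^{2a}\,|\det G_4|^{2b}\,e^{-\sum_m\tr G_m^*G_m}.
\]

\textit{Step 2.} Almost surely, $B^{-1}A$ has exactly $N!$ invariant complete flags. Each of them, together with its images under $G_2$, $A$ and $G_4$, yields a decomposition
\[
G_1=U_3T_1U_2^*,\quad G_2=U_2T_2U_1^*,\quad G_3=U_3T_3U_4^*,\quad G_4=U_4T_4U_1^* .
\]
Here the $U_m$ are unitary matrices modulo diagonal ones, and $T_m$ is upper triangular with diagonal entries $t_{mi}$. Put $\xi_i=t_{1i}t_{2i}$ and $\eta_i=t_{3i}t_{4i}$.

By unitary invariance it suffices to compute the Jacobian at $U_m=I$. Vary $U_m$ in the direction $v_m-v_m^*$, with $v_m$ strictly lower triangular. The upper triangular parts of the $dG_m$ are accounted for by the $dT_m$. For $i>j$, the $(i,j)$ entries of the $dG_m$ are
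\[
t_{1j}v_3^{ij}-t_{1i}v_2^{ij},\quad t_{2j}v_2^{ij}-t_{2i}v_1^{ij},\quad t_{3j}v_3^{ij}-t_{3i}v_4^{ij},\quad t_{4j}v_4^{ij}-t_{4i}v_1^{ij},
\]
plus terms involving entries of the $v_m$ farther from the diagonal. This system is block triangular, and the displayed block has determinant $\pm(\xi_i\eta_j-\xi_j\eta_i)$. The real Jacobian is therefore a constant times $\prod_{i<j}|\xi_i\eta_j-\xi_j\eta_i|^2$.

Integrate out the $U_m$ and the off-diagonal entries of the $T_m$. By \eqref{omega}, the pairs $(\xi_i,\eta_i)$ have joint density proportional to
\[
\prod_{i<j}|\xi_i\eta_j-\xi_j\eta_i|^2\prod_i|\xi_i+\eta_i|^{2L}\omega_a(\xi_i)\,\omega_b(\eta_i).
\]
In the coordinates $(s_i,z_i)$, the $z_i$ are the eigenvalues of $(A+B)^{-1}A$, and $\xi_i\eta_j-\xi_j\eta_i=s_is_j(z_i-z_j)$. The total power of $|s_i|$ is $2(N-1)+2L+2=2M+2$. Now \eqref{mix} gives the joint density. The kernel \eqref{kernel} follows from \eqref{basis1}, since $N-1\le M$.
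\end{proof}

\section{Global statistics and the elliptic droplet}

\subsection{The limiting potential}
Write $\kappa:=1+\ell$, $\sigma:=\kappa+\alpha+\beta$ and $\Delta=\partial\bar\partial$. In view of \eqref{w}, the relevant potential is
\[
Q(z):=\inf_{0<t<1}\Phi(z,t),\qquad\Phi(z,t):=\kappa\log\cE(z,t)-\alpha\log t-\beta\log(1-t).
\]
Denote the two square roots in \eqref{lambda} by $2p+\alpha$ and $2q+\beta$. Then $(p,q,\lambda)$ is the only solution with $p,q\ge0$ of
\begin{equation}\label{pq}
p+q=\kappa,\qquad p(p+\alpha)=\lambda|z|^2,\qquad q(q+\beta)=\lambda|1-z|^2 .
\end{equation}
These functions are continuous in $z$ and in the parameters, and real analytic at regular points. Introduce the polynomials
\begin{align*}
F_0(z,g)&:=z\big(\kappa+(1-z)g\big)^2+\alpha\big(\kappa+(1-z)g\big),\\
F_1(z,g)&:=(1-z)(\kappa-zg)^2+\beta(\kappa-zg),\\
F(z,g)&:=F_0+F_1=z(1-z)g^2+\big(\alpha(1-z)-\beta z\big)g+\kappa\sigma .
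\end{align*}

\begin{lem}\label{Lsep}
At regular points, $Q$ is real analytic and $\Delta Q=\delta$. Moreover,
\begin{equation}\label{sep}
F_0(z,\partial Q)=\lambda\bar z,\qquad F_1(z,\partial Q)=\lambda(1-\bar z),\qquad F(z,\partial Q)=\lambda .
\end{equation}
\end{lem}

\begin{proof}
We have $\partial_t^2\Phi>0$, because $\partial_t^2\log\cE$ is at least a convex combination of $t^{-2}$ and $(1-t)^{-2}$. At $t_z:=(p+\alpha)/\sigma\in(0,1)$, the relations \eqref{pq} give $\cE=\kappa\sigma/\lambda$ and
\[
\partial_t\Phi=-\frac{p+\alpha}{t_z}+\frac{q+\beta}{1-t_z}=0.
\]
So $t_z$ is the minimiser, and
\begin{equation}\label{Qform}
Q=\kappa\log\frac{\kappa\sigma}\lambda-\alpha\log\frac{p+\alpha}\sigma-\beta\log\frac{q+\beta}\sigma .
\end{equation}
For $z\ne0,1$ we get
\begin{equation}\label{dQ}
\partial Q=(\partial_z\Phi)(z,t_z)=\frac pz-\frac q{1-z}.
\end{equation}
Hence $\kappa+(1-z)\partial Q=p/z$ and $\kappa-z\,\partial Q=q/(1-z)$. Now \eqref{sep} follows from \eqref{pq}, and extends to all regular points by continuity. Applying $\bar\partial$ to its first two identities gives
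\[
(1-z)(2p+\alpha)\Delta Q=\lambda+\bar z\,\bar\partial\lambda,\qquad z(2q+\beta)\Delta Q=\lambda-(1-\bar z)\,\bar\partial\lambda .
\]
Elimination of $\bar\partial\lambda$ yields $\Delta Q=\delta$.
\end{proof}

With $0\log0=0$, formula \eqref{Qform} also holds at singular points. So $Q$ is jointly continuous in $z$ and $(\alpha,\beta,\kappa)$. The function $Q-\kappa\log(|z|^2+|1-z|^2)$ depends on $z$ only through the ratio $|z|:|1-z|$, all of whose values occur on $[0,1]$. It is thus bounded, and continuous in the parameters uniformly in $z$. We also note from \eqref{pq}, \eqref{dQ} and \eqref{density} that
\begin{equation}\label{bounds}
|\partial Q|\le2\sqrt\lambda,\qquad\delta(z)\le\frac{\sqrt\lambda}{2|z(1-z)|}.
\end{equation}

\subsection{An elliptic Wachter law}
Consider the energy
\[
I[m]:=\iint k\,dm\,dm,\qquad k(z,z'):=\log\frac1{|z-z'|}+\frac{Q(z)+Q(z')}2 .
\]
The potential $Q$ is continuous and $Q(z)-2\log|z|\to\infty$. By \cite[Theorems I.1.3 and I.3.3]{ST}, $I$ has a unique minimiser among probability measures. Moreover, a compactly supported probability measure $m$ of finite energy is this minimiser if $Q(z)-2\int\log|z-z'|\,dm(z')$ is constant on the support of $m$ and at least that constant elsewhere.

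Let us first explain how the method of \cite{ABK} suggests the answer; this paragraph is motivation only. Let $C$ be the Cauchy transform of the minimiser. On the droplet $C=\partial Q$, so $F(z,C(z))$ is real on its boundary by \eqref{sep}. This function is also bounded and holomorphic outside. It should therefore equal its value at infinity,
\[
\lambda_*:=\kappa\sigma-(\gamma-1)=\ell(\ell+\gamma).
\]
By \eqref{sep} again, the Schwarz function of the boundary is then $F_0(z,C(z))/\lambda_*$. Its only exterior singularity is a simple pole at infinity. By reflection, the exterior conformal map is rational with simple poles at $0$ and $\infty$.

\begin{proof}[Proof of Theorem~\ref{T3}]
There are three steps:
\begin{enumerate}
\item we write down the conformal map and the Schwarz function;
\item we verify that $\mu$ minimises $I$;
\item we show that $\mu_N$ concentrates at the minimiser.
\end{enumerate}

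\smallskip\noindent\textit{Step 1.} Put $R:=1/\tau$, so that $\ell(R^2-1)=\gamma$ and $\ell^2R^2=\lambda_*$. Define positive numbers $c_2\le c_1$ and $d_2\le d_1$ by
\begin{align*}
\gamma^2c_1^2&=(1+\alpha)(\gamma-1), & \gamma^2c_2^2&=1+\beta,\\
\gamma^2d_1^2&=(1+\beta)(\gamma-1), & \gamma^2d_2^2&=1+\alpha .
\end{align*}
They satisfy $c_1c_2=d_1d_2$ and
\[
c_1^2+d_1^2=1-\frac1\gamma,\quad c_2^2+d_2^2=\frac1\gamma,\quad c_1^2-c_2^2=\frac\alpha\gamma,\quad d_1^2-d_2^2=\frac\beta\gamma .
\]
As $x_\pm=(c_1\pm c_2)^2$, a conformal map of $\{|u|>1\}$ onto $\C\setminus S$ is given by
\[
f(u):=(c_1+c_2Ru)\Big(c_1+\frac{c_2}{Ru}\Big),\qquad 1-f(u)=(d_1-d_2Ru)\Big(d_1-\frac{d_2}{Ru}\Big).
\]
The functions
\[
U(u):=\ell\,\frac{c_1+c_2R/u}{c_1+c_2/(Ru)},\qquad V(u):=\ell\,\frac{d_1-d_2R/u}{d_1-d_2/(Ru)}
\]
are holomorphic in $|u|>1/R$. Define $C$ on the closure of $\C\setminus S$ by $C(f(u)):=U(u)-V(u)$. At infinity,
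\begin{equation}\label{Cinf}
zC(z)\to\ell(R^2-1)(c_2^2+d_2^2)=1 .
\end{equation}
With $z=f(u)$, the relations between the constants give
\begin{align*}
zU&=\ell(c_1+c_2Ru)(c_1+c_2R/u),\\
zU+\alpha&=\ell(Rc_1+c_2u)(Rc_1+c_2/u),\\
(1-z)V&=\ell(d_1-d_2Ru)(d_1-d_2R/u),\\
(1-z)V+\beta&=\ell(Rd_1-d_2u)(Rd_1-d_2/u).
\end{align*}
Adding the first and third lines, we get $zU+(1-z)V=\kappa$. Hence $U=\kappa+(1-z)C$ and $V=\kappa-zC$, and
\begin{equation}\label{schwarz}
F_0(z,C)=\lambda_*f(1/u),\qquad F_1(z,C)=\lambda_*\big(1-f(1/u)\big),\qquad F(z,C)=\lambda_* .
\end{equation}
The last identity is the quadratic equation for the Cauchy transform of \eqref{wachter}.

On $|u|=1$ we have $f(1/u)=\bar z$, and both $zU$ and $(1-z)V$ are non-negative. By \eqref{schwarz}, the triple $(zU,(1-z)V,\lambda_*)$ solves \eqref{pq} there. Uniqueness, \eqref{dQ} and continuity give
\begin{equation}\label{match}
\lambda=\lambda_*\quad\text{and}\quad\partial Q=C\qquad\text{on }\partial S .
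\end{equation}

Now freeze $\lambda=\lambda_*$ in the left-hand side of \eqref{lambda}. The resulting function of $z$ is convex, is not constant on any open set, and equals $2\ell+\gamma$ on $\partial S$. It is thus smaller in the interior of $S$ and larger outside $S$, with non-zero gradient on $\partial S$. Consequently,
\begin{equation}\label{level}
\lambda>\lambda_*\ \text{in }S\setminus\partial S,\qquad\lambda<\lambda_*\ \text{in }\C\setminus S,\qquad\partial\lambda\ne0\ \text{on }\partial S .
\end{equation}

\smallskip\noindent\textit{Step 2.} Extend $C$ to $S$ by $C:=\partial Q$. By \eqref{match}, the extension is continuous across $\partial S$. So $\bar\partial C=\delta\,\mathbf 1_S$ in the sense of distributions, away from singular points. The Cauchy transform $C_\mu(z)=\int(z-z')^{-1}d\mu(z')$ satisfies the same equation. By \eqref{bounds}, $C-C_\mu$ grows at most logarithmically at singular points. It is therefore entire, and it vanishes at infinity. Thus $C=C_\mu$, and $\mu(\C)=1$ by \eqref{Cinf}.

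The function $H(z):=Q(z)-2\int\log|z-z'|\,d\mu(z')$ is continuous and tends to $+\infty$ at infinity. Since $\partial H=\partial Q-C$, it is constant on $S$. If it took a smaller value elsewhere, it would have a minimum at some $z\notin S$, where $\partial Q(z)=C(z)$. Comparing \eqref{sep} with \eqref{schwarz} would give $\lambda(z)=\lambda_*$, contrary to \eqref{level}. Hence $\mu$ minimises $I$.

\smallskip\noindent\textit{Step 3.} This is the usual large deviation argument, which we spell out because the weight varies with $N$. Put $\tilde w=w/(M+1)$ and
\[
\mathcal Z_N:=\int\prod_{i\ne j}|z_i-z_j|\prod_j\tilde w(z_j)\,dA(z_j).
\]
Restricting the integral in \eqref{w} to short intervals shows that $\liminf N^{-1}\log\tilde w\ge-Q$ pointwise, and that $N^{-1}\log\tilde w$ is uniformly bounded below on $S$. Also, $\int\log\delta\,d\mu$ is finite by \eqref{bounds}. Jensen's inequality for $\mu^{\otimes N}$ and Fatou's lemma give
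\begin{equation}\label{Zlow}
\liminf N^{-2}\log\mathcal Z_N\ge-I[\mu].
\end{equation}

Let $Q_N$ be the potential $Q$ with $(\alpha,\beta,\kappa)$ replaced by $(a,b,M)/(N-1)$. Let $w_0$ be the weight \eqref{w} with $a=b=M=0$, which is a probability density. Directly from \eqref{w}, we have $\tilde w\le e^{-(N-1)Q_N}w_0$. Fix $0<\eps<\ell$. For large $N$ we have $Q_N\ge Q-\eps\log(2+|z|^2)$ on $\C$. The kernel
\[
k_\eps(z,z'):=\min\Big\{k(z,z')-\frac\eps2\log\big((2+|z|^2)(2+|z'|^2)\big),\ \frac1\eps\Big\}
\]
is continuous and equals $1/\eps$ outside a compact subset of $\C^2$. Its energy $I_\eps$ is thus continuous on the compact space of probability measures on the Riemann sphere. For a closed subset $\mathcal C$ of this space,
\[
\mathcal Z_N\,\mathbb P(\mu_N\in\mathcal C)\le\exp\Big(-N^2\inf_{\mathcal C}I_\eps+\frac N\eps\Big).
\]
As $\eps\downarrow0$, the functional $I_\eps$ increases to $I$, where $I=\infty$ on measures charging $\infty$. By compactness, $\inf_{\mathcal C}I_\eps\uparrow\min_{\mathcal C}I$, and this exceeds $I[\mu]$ if $\mu\notin\mathcal C$. In that case \eqref{Zlow} gives $\mathbb P(\mu_N\in\mathcal C)\le e^{-cN^2}$ for some $c>0$ and all large $N$. The Borel--Cantelli lemma completes the proof.
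\end{proof}

\section{Local statistics in the bulk and at the edge}

The sum in \eqref{kernel} is part of the reproducing kernel of $\mathcal H$, cut off by a spectral projection of the Jacobi operator. We first find the limit of the full kernel from the basis \eqref{basis2}. This change of basis, a form of Bateman's bilinear formula, plays the role of the Laguerre product formula in \cite{ABK}. We then treat the cut-off by the method of moments. The view of the error function as a central limit theorem for a spectral projection is taken from Zelditch and Zhou \cite{ZZ}.

\subsection{The full reproducing kernel}
We keep the assumptions of Theorem~\ref{T4} and abbreviate $\delta=\delta(z_0)$ and $z=z(\zeta)$. Write
\[
w(z)=(M+1)\int_0^1e^{-N\Phi(z,t)}\chi_N(z,t)\,dt ,
\]
where $\chi_N$ is a product of powers of $t$, $1-t$ and $\cE$ with bounded exponents. Since $z_0$ is regular, there are $c,c'>0$ such that $\Phi(z,t)\ge-c\log(t(1-t))-c'$ for all $z$ near $z_0$. The minimum at $t_z$ is non-degenerate. So Laplace's method applies uniformly near $z_0$ and gives
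\[
w(z)/w(z_0)=(1+o(1))\,e^{-N(Q(z)-Q(z_0))},
\]
locally uniformly in $\zeta$. For an entire function $g$, define
\begin{align*}
Tg(\zeta)&:=\sqrt{\frac{w(z_0)}{N\delta}}\,e^{-N\vartheta(z)}g(z),\\
\vartheta(z)&:=\partial Q(z_0)(z-z_0)+\tfrac12\partial^2Q(z_0)(z-z_0)^2 .
\end{align*}
By Taylor's formula, $N(Q(z)-Q(z_0))=2N\re\vartheta(z)+|\zeta|^2+o(1)$. With $u_N(\zeta):=e^{-iN\im\vartheta(z)}$, we obtain
\begin{equation}\label{gauge}
u_N(\zeta)\sqrt{\frac{w(z)}{N\delta}}\,g(z)=(1+o(1))\,e^{-|\zeta|^2/2}\,Tg(\zeta).
\end{equation}
The error is locally uniform in $\zeta$ and does not depend on $g$.

\begin{lem}\label{Lfull}
Locally uniformly on $\C^2$,
\[
\cB_N(\zeta,\eta):=\sum_{j=0}^M\frac{T\phi_j(\zeta)\overline{T\phi_j(\eta)}}{h_j}=\sum_{j=0}^M\frac{Te_j(\zeta)\overline{Te_j(\eta)}}{\|e_j\|^2}\to e^{\zeta\bar\eta}.
\]
\end{lem}

\begin{proof}
The two sums agree by \eqref{basis1} and \eqref{basis2}. For $g\in\mathcal H$ and fixed $r>0$, the sub-mean value inequality and \eqref{gauge} give
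\[
(1-e^{-r^2})\,|Tg(\zeta)|^2e^{-|\zeta|^2}\le\int_{|\eta-\zeta|<r}|Tg(\eta)|^2e^{-|\eta|^2}dA(\eta)\le(1+o(1))\|g\|^2 .
\]
Take the supremum over $\|g\|=1$, let $N\to\infty$, and then let $r\to\infty$. We get $\limsup\cB_N(\zeta,\zeta)\le e^{|\zeta|^2}$, locally uniformly. By the Cauchy--Schwarz inequality, the $\cB_N$ form a normal family in $(\zeta,\bar\eta)$. A holomorphic function of $(\zeta,\bar\eta)$ is determined by its values on $\eta=\zeta$. It therefore suffices to show that
\begin{equation}\label{lower}
\liminf\cB_N(\zeta,\zeta)\ge e^{|\zeta|^2}.
\end{equation}

\smallskip\noindent\textit{Case 1: $z_0\ne0,1$.} Put $\Xi(z):=\log|z/(1-z)|^2$. Consider the probability measure $|e_j|^2w\,dA/\|e_j\|^2$. By \eqref{omega} and \eqref{mix}, the variable $z/(1-z)$ is rotation invariant under it, and $\Xi$ has the law of
\[
\Xi_j:=\log\frac{\Gamma_{j+1}\,\Gamma_{j+a+1}}{\Gamma_{M-j+1}\,\Gamma_{M-j+b+1}},
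\]
with four independent gamma variables of the indicated shapes. If $\varrho_j$ is the density of $\Xi_j$, then
\[
\frac{|e_j(z)|^2w(z)}{\|e_j\|^2}=\frac{\varrho_j(\Xi(z))}{|z(1-z)|^2}.
\]
Let $p,q>0$ be evaluated at $z_0$. By \eqref{pq} and \eqref{density},
\[
\Xi(z_0)=\log\frac{p(p+\alpha)}{q(q+\beta)},\qquad v:=\frac1p+\frac1{p+\alpha}+\frac1q+\frac1{q+\beta}=\frac1{\delta\,|z_0(1-z_0)|^2}.
\]
By Stirling's formula, the density of $\sqrt n\log(\Gamma_n/n)$ tends to the standard normal density, both uniformly and in $L^1$. Hence for $j=\lfloor Np+x\sqrt N\rfloor$, the density of $\sqrt N(\Xi_j-\Xi(z_0))$ tends uniformly to the normal density with mean $vx$ and variance $v$. Moreover, $\sqrt N(\Xi(z)-\Xi(z_0))$ has a finite limit $y$. Fatou's lemma yields
\[
\liminf\frac1N\sum_{j=0}^M\varrho_j(\Xi(z))\ge\int_\R\frac{e^{-(y-vx)^2/(2v)}}{\sqrt{2\pi v}}\,dx=\frac1v .
\]
In view of \eqref{gauge}, this is \eqref{lower}.

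\smallskip\noindent\textit{Case 2: $z_0\in\{0,1\}$.} By symmetry we may take $z_0=0$, so that $\alpha>0$. Then $\delta=\kappa(\kappa+\beta)/\alpha$, and \eqref{dQ} gives $\vartheta(z)=\kappa\log(1-z)+O(z^3)$. For fixed $j$, \eqref{w} and \eqref{basis2} give
\[
\frac{w(0)}{\|e_0\|^2}=\frac{(M+1)(M+b+1)}a\sim N\delta,\qquad\frac{\|e_j\|^2}{\|e_0\|^2}\sim\frac{j!}{(N\delta)^j}.
\]
Thus $|Te_j(\zeta)|^2/\|e_j\|^2\to|\zeta|^{2j}/j!$, and Fatou's lemma again gives \eqref{lower}.
\end{proof}

\subsection{The bulk and boundary Ginibre kernels}

\begin{proof}[Proof of Theorem~\ref{T4}]
By \eqref{gauge}, it suffices to find the limit of
\[
\mathcal K_N(\zeta,\eta):=\sum_{j=0}^{N-1}\frac{T\phi_j(\zeta)\overline{T\phi_j(\eta)}}{h_j}.
\]
These functions are holomorphic in $(\zeta,\bar\eta)$ and locally bounded by Lemma~\ref{Lfull}, so pointwise convergence is enough.

Let $\Lambda:=N^{-2}\big(\mathcal J+M(M+a+b+1)\big)$. By \eqref{ode}, $\Lambda\phi_j=\Lambda_j\phi_j$, where
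\[
\Lambda_j=N^{-2}(M-j)(M+j+a+b+1).
\]
This sequence is strictly decreasing, and $\Lambda_{N-1}=\lambda_*+O(1/N)$. Up to errors $O(1/N)$ in the coefficients, $\Lambda$ is obtained from $F(z,g)$ by substituting $N^{-1}\partial_z$ for $g$. With $\eps:=(N\delta)^{-1/2}$ we have $z=z_0+\eps\nn\zeta$ and
\[
T\,(N^{-1}\partial_z)\,T^{-1}=\partial Q(z_0)+\eps\big(\nn\,\partial^2Q(z_0)\,\zeta+\bar\nn\,\delta\,\partial_\zeta\big).
\]
Differentiating the last identity of \eqref{sep} gives $F_z+F_g\,\partial^2Q=\partial\lambda$ and $F_g\,\Delta Q=\bar\partial\lambda$. Expanding in $\eps$, we conclude that
\begin{equation}\label{op}
T\Lambda T^{-1}=\lambda(z_0)+\eps\big(\nn\,\partial\lambda(z_0)\,\zeta+\bar\nn\,\bar\partial\lambda(z_0)\,\partial_\zeta\big)+O(1/N).
\end{equation}
The remainder is a polynomial of bounded degree in $\zeta$ and $\partial_\zeta$, with coefficients $O(1/N)$. Note also that all derivatives of $\cB_N$ converge, by Lemma~\ref{Lfull} and Cauchy's estimates.

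Suppose first that $z_0\notin\partial S$. Apply $(T\Lambda T^{-1}-\lambda(z_0))^2$ to $\cB_N(\cdot,\eta)$ and put $\eta=\zeta$. By \eqref{op},
\[
\sum_{j=0}^M(\Lambda_j-\lambda(z_0))^2\,\frac{|T\phi_j(\zeta)|^2}{h_j}\to0 .
\]
By \eqref{level}, $\lambda(z_0)-\Lambda_j$ is bounded below by a positive constant for $j\ge N$ and large $N$. The Cauchy--Schwarz inequality then gives $\cB_N-\mathcal K_N\to0$, so $\mathcal K_N\to e^{\zeta\bar\eta}$.

Now let $z_0\in\partial S$. By \eqref{match} and \eqref{level}, $\lambda(z_0)=\lambda_*$ and $\nn\,\partial\lambda(z_0)=-|\partial\lambda(z_0)|\ne0$. Put
\[
\mathcal X_N:=\frac{\lambda_*-T\Lambda T^{-1}}{\eps\,|\partial\lambda(z_0)|}=\zeta+\partial_\zeta+O(N^{-1/2}),\qquad y_j:=\frac{\lambda_*-\Lambda_j}{\eps\,|\partial\lambda(z_0)|}.
\]
The $y_j$ increase with $j$, and $y_{N-1}\to0$. Let $\pi_N^{\zeta,\eta}$ be the complex measure on $\R$ with mass $T\phi_j(\zeta)\overline{T\phi_j(\eta)}/h_j$ at $y_j$, for $0\le j\le M$. Its moments satisfy
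\[
\int y^n\,d\pi_N^{\zeta,\eta}(y)=\mathcal X_N^{\,n}\,\cB_N(\zeta,\eta)\to(\zeta+\partial_\zeta)^ne^{\zeta\bar\eta}=\int_\R y^n\,\psi_\zeta(y)\overline{\psi_\eta(y)}\,dy,
\]
where $\psi_\zeta(y):=(2\pi)^{-1/4}e^{-y^2/4+y\zeta-\zeta^2/2}$. The last equality holds because $(\zeta+\partial_\zeta)\psi_\zeta=y\psi_\zeta$ and $\int\psi_\zeta\overline{\psi_\eta}\,dy=e^{\zeta\bar\eta}$.

For each $c\in\C$, the measure $\pi_N^{\zeta,\zeta}+c\,\pi_N^{\eta,\zeta}+\bar c\,\pi_N^{\zeta,\eta}+|c|^2\pi_N^{\eta,\eta}$ is positive. Its moments tend to those of $|\psi_\zeta+c\psi_\eta|^2dy$. The limit has no atoms, and its Gaussian tails ensure that it is determined by its moments. So the distribution functions converge uniformly. Polarising in $c$, we arrive at
\[
\mathcal K_N(\zeta,\eta)=\pi_N^{\zeta,\eta}\big((-\infty,y_{N-1}]\big)\to\int_{-\infty}^0\psi_\zeta\overline{\psi_\eta}\,dy=e^{\zeta\bar\eta}\cdot\frac12\erfc\Big(\frac{\zeta+\bar\eta}{\sqrt2}\Big),
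\]
as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARRS} K. Adhikari, N. K. Reddy, T. R. Reddy and K. Saha. Determinantal point processes in the plane from products of random matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52:16--46, 2016.

\bibitem{Ak} G. Akemann. The complex Laguerre symplectic ensemble of non-Hermitian matrices. \emph{Nuclear Phys. B}, 730:253--299, 2005.

\bibitem{ABK} G. Akemann, S.-S. Byun and N.-G. Kang. A non-Hermitian generalisation of the Marchenko-Pastur distribution: from the circular law to multi-criticality. \emph{Ann. Henri Poincar\'e}, 22:1035--1068, 2021. arXiv:2004.07626.

\bibitem{ANPV} G. Akemann, T. Nagao, I. Parra and G. Vernizzi. Gegenbauer and other planar orthogonal polynomials on an ellipse in the complex plane. \emph{Constr. Approx.}, 53:441--478, 2021. arXiv:1905.02397.

\bibitem{BG} A. O. Barut and L. Girardello. New ``coherent'' states associated with non-compact groups. \emph{Comm. Math. Phys.}, 21:41--55, 1971.

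\bibitem{BF} S.-S. Byun and P. J. Forrester. \emph{Progress on the Study of the Ginibre Ensembles}. Springer, 2025.

\bibitem{EM} S. J. L. van Eijndhoven and J. L. H. Meyers. New orthogonality relations for the Hermite polynomials and related Hilbert spaces. \emph{J. Math. Anal. Appl.}, 146:89--98, 1990.

\bibitem{FK} M. Flensted-Jensen and T. Koornwinder. The convolution structure for Jacobi function expansions. \emph{Ark. Mat.}, 11:245--262, 1973.

\bibitem{FKS} Y. V. Fyodorov, H.-J. Sommers and B. A. Khoruzhenko. Universality in the random matrix spectra in the regime of weak non-Hermiticity. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 68:449--489, 1998.

\bibitem{Ga} G. Gasper. Positivity and the convolution structure for Jacobi series. \emph{Ann. of Math.}, 93:112--118, 1971.

\bibitem{Karp} D. Karp. Holomorphic spaces related to orthogonal polynomials and analytic continuation of functions. In \emph{Analytic Extension Formulas and their Applications}. Kluwer, 2001.

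\bibitem{KV} H. T. Koelink and J. Van der Jeugt. Convolutions for orthogonal polynomials from Lie and quantum algebra representations. \emph{SIAM J. Math. Anal.}, 29:794--822, 1998.

\bibitem{La} M. Lassalle. S\'eries de Laurent des fonctions holomorphes dans la complexification d'un espace sym\'etrique compact. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 11:167--210, 1978.

\bibitem{NAKP} T. Nagao, G. Akemann, M. Kieburg and I. Parra. Families of two-dimensional Coulomb gases on an ellipse: correlation functions and universality. \emph{J. Phys. A}, 53:075201, 2020.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark, editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{Os} J. C. Osborn. Universal results from an alternate random-matrix model for QCD with a baryon chemical potential. \emph{Phys. Rev. Lett.}, 93:222001, 2004.

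\bibitem{ST} E. B. Saff and V. Totik. \emph{Logarithmic Potentials with External Fields}. Springer, 1997.

\bibitem{Wa} K. W. Wachter. The limiting empirical measure of multiple discriminant ratios. \emph{Ann. Statist.}, 8:937--957, 1980.

\bibitem{ZZ} S. Zelditch and P. Zhou. Central limit theorem for spectral partial Bergman kernels. \emph{Geom. Topol.}, 23:1961--2004, 2019.

\end{thebibliography}

\end{document}
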